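\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\rr}{\mathsf r}
\newcommand{\uu}{\mathsf u}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\tilde\rho}
\newcommand{\talpha}{\tilde\alpha}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
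\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Palais rigidity for Poisson actions]{Palais rigidity for Poisson actions\\ of compact connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pre-Hamiltonian action of a compact connected Poisson Lie group on a closed Poisson manifold is conjugate, by a smooth Hamiltonian diffeomorphism, to every Poisson action that is $C^1$-close to it. The group need not be semisimple, the second action is not assumed to have a momentum map, and $C^1$ cannot be replaced by $C^0$. Actions that preserve the Poisson structure are rigid without any momentum map, if closeness is measured with more derivatives. Both statements fail for finite groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Palais \cite{Palais}, two $C^1$-close actions of a compact Lie group on a closed manifold are conjugate (see also \cite{GK}). It is natural to ask for the same statement in Poisson geometry. Ginzburg \cite{Ginzburg} showed that a smooth \emph{path} of actions preserving a Poisson structure is trivial. This does not settle the question for two close actions, and the Nash--Moser theorem is not available, because the space of Poisson vector fields is not known to be tame (see the discussion in \cite{MMZ}).

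The known rigidity theorems avoid this difficulty by comparing momentum maps, and they require the group to be semisimple. Miranda, Monnier and Zung \cite{MMZ} treated momentum maps $M\to\g^*$. Esposito and Miranda \cite{EM} considered compact semisimple Poisson Lie groups and pre-Hamiltonian actions, that is, actions generated by an infinitesimal momentum map $\alpha:\g\to\Omega^1(M)$. Their main theorem assumes that $\talpha-\alpha$ is small in $C^l$ and bounded in $C^{2l-1}$, for an integer $l$ coming from a Nash--Moser scheme. It provides a Lie algebra morphism of $\Omega^1(M)$ taking $\alpha$ to $\talpha$. Conjugacy of the actions is deduced there under an additional hypothesis.

Our first result solves the rigidity problem for actions of connected groups that preserve the Poisson structure. No momentum map is involved.

\begin{maintheorem}\label{thm:A}
Let $\rho$ be an action of a compact connected Lie group $G$ by Poisson diffeomorphisms of a closed Poisson manifold, and let $l=20\dim G$. Every action by Poisson diffeomorphisms that is sufficiently $C^l$-close to $\rho$ is conjugate to $\rho$ by a smooth Poisson diffeomorphism.
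\end{maintheorem}

The conjugation is a $C^\infty$-limit of words in the two actions, so it preserves every tensor that both actions preserve. A word can only average with integer weights. We therefore replace the Haar measure by the difference of two equal-weight quadrature rules, with $n+1$ and $n$ nodes. This makes smoothing operators unnecessary. The theorem is false for $G=\Z/2$ (Example \ref{ex:finite}).

Our main result allows any Poisson Lie structure on the group, and has the same closeness hypothesis as the theorem of Palais.

\begin{maintheorem}\label{thm:B}
Let $\rho$ be a pre-Hamiltonian action of a compact connected Poisson Lie group $(G,\pi_G)$ on a closed Poisson manifold $(M,\pi)$. For every Poisson action $\trho$ of $(G,\pi_G)$ that is sufficiently $C^1$-close to $\rho$, there is a smooth Hamiltonian diffeomorphism $\psi$ such that
\[
\trho_g\circ\psi=\psi\circ\rho_g\qquad\text{for all }g\in G.
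\]
In particular $\trho$ is pre-Hamiltonian. If $G$ is semisimple, the infinitesimal momentum maps $\alpha,\talpha$ of the two actions are unique, and $\psi^*\talpha=\alpha$.
\end{maintheorem}

Thus in the main theorem of \cite{EM} one can take $l=1$, and the morphism can be chosen to be induced by a Hamiltonian diffeomorphism (Corollary \ref{cor:EM}). Closeness of the actions in $C^0$ is not sufficient, even for the circle (Example \ref{ex:C0}). We do not know whether Theorem \ref{thm:A} holds with $l=1$, or whether it extends to $\pi_G\ne0$.

The proof of Theorem \ref{thm:B} uses no iteration. When $\pi_G=0$ we let $G$ act on a symplectic realization of $M$, through $\rho$ on one side and $\trho$ on the other, and we average the zero section. This follows the spirit of the averaging of submanifolds by Weinstein \cite{Weinstein} and Zambon \cite{Zambon}. There are two difficulties. A momentum map for $\trho$ has to be constructed first, and the translates of the zero section need not be $C^1$-close to it. We deal with the second point by treating the eigenvalues of $\pi$ one dyadic scale at a time. The general case is reduced to $\pi_G=0$ with the Lagrangian subalgebras of Drinfeld \cite{Drinfeld} and Lu \cite{Lu} and, as in \cite{Alekseev,EM}, the Ginzburg--Weinstein theorem \cite{GW}.

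\section{Preliminaries: Poisson actions and symplectic realizations}

All maps and actions are $C^\infty$, the manifold $M$ is closed, and $dg$ is the normalized Haar measure of the compact connected group $G$. We write $\pi^\sharp\eta=\pi(\eta,\cdot)$ and
\[
[\alpha,\beta]_\pi=\LL_{\pi^\sharp\alpha}\beta-\LL_{\pi^\sharp\beta}\alpha-d(\pi(\alpha,\beta)).
\]
Then $\pi^\sharp$ preserves brackets, and $\LL_{\pi^\sharp\alpha}\pi=(\wedge^2\pi^\sharp)(d\alpha)$. A \emph{Hamiltonian diffeomorphism} is the time-one map of a vector field $\pi^\sharp dh_\tau$. For a diffeomorphism $f$ and a covector $\eta$ we put $f_*\eta=\eta\circ(df)^{-1}$.

Given an action $\rho$ and $X\in\g$, let $\widehat X$ be the generator of $\tau\mapsto\rho_{\exp(-\tau X)}$. The map $X\mapsto\widehat X$ preserves brackets, and we extend it to $\wedge\g$. For a second action $\trho$ we write $\widetilde X$. We fix the sign of the cobracket $\delta:\g\to\wedge^2\g$ of $(G,\pi_G)$ so that $\rho$ is a Poisson action if and only if
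\begin{equation}\label{eq:poisson}
\LL_{\widehat X}\pi=\widehat{\delta(X)}\qquad\text{for all }X\in\g.
\end{equation}

\begin{definition}[\cite{Ginzburg,EM}]
An \textbf{infinitesimal momentum map} for a Poisson action is a linear map $\alpha:\g\to\Omega^1(M)$ such that
\[
\pi^\sharp\alpha_X=\widehat X,\qquad [\alpha_X,\alpha_Y]_\pi=\alpha_{[X,Y]},\qquad d\alpha_X=(\wedge^2\alpha)(\delta(X)).
\]
An action that admits one is called \textbf{pre-Hamiltonian}.
\end{definition}

By the Mostow--Palais theorem we may assume that $M\subset\R^m$ and that $\rho$ is the restriction of an orthogonal representation, also denoted by $\rho$. Let $\pr$ be the nearest point projection onto $M$. We identify $T^*M=TM\subset M\times\R^m$, which lets us compare vectors and covectors at different points. Let $\|\cdot\|_k$ be the $C^k$-norm, and put
\[
|f|_k=\|f-\id\|_k\quad\text{for }f:M\to M,\qquad d_k(\trho,\rho)=\sup_{g\in G}\|\trho_g-\rho_g\|_k .
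\]
The actions are \emph{$C^k$-close} when $d_k(\trho,\rho)$ is small. This notion does not depend on the embedding.

\begin{lemma}[Palais \cite{Palais}]\label{lem:palais}
If $d_1(\trho,\rho)$ is small, then $\trho_g=\phi\rho_g\phi^{-1}$ for a diffeomorphism $\phi$ with $|\phi|_k\le C_kd_k(\trho,\rho)$ for all $k\geq1$. In particular $\|\widetilde X-\widehat X\|_0\le C|X|\,d_1(\trho,\rho)$.
\end{lemma}

\begin{proof}
Take $\phi^{-1}=\pr\circ\int_G\rho_g^{-1}\trho_g\,dg$.
\end{proof}

Let $\varphi_\tau$ be the flow of the vector field on $T^*M$ whose value at $a$ is the Levi-Civita horizontal lift of $\pi^\sharp a$. Let $s:T^*M\to M$ be the projection and $\lambda_{\rm can}$ the Liouville form. Put
\[
t=s\circ\varphi_1,\qquad \lambda=\int_0^1\varphi_\tau^*\lambda_{\rm can}\,d\tau,\qquad\Omega=d\lambda,\qquad U_r=\{a\in T^*M:|a|<r\}.
\]

\begin{theorem}[Crainic, M\u arcu\c t \cite{CM}; Frejlich, M\u arcu\c t \cite{FM}]
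For small $r$, the form $\Omega$ is symplectic on $U_r$, and $s,t$ form a dual pair. Explicitly, define vectors $\eta^s,\zeta^t\in T_aU_r$, for $\eta\in T^*_{s(a)}M$ and $\zeta\in T^*_{t(a)}M$, by $\iota_{\eta^s}\Omega=-s^*\eta$ and $\iota_{\zeta^t}\Omega=t^*\zeta$. Then
\[
ds(\eta^s)=\pi^\sharp\eta,\qquad dt(\eta^s)=0,\qquad ds(\zeta^t)=0,\qquad dt(\zeta^t)=\pi^\sharp\zeta .
\]
Along the zero section, $\eta^t=(0,\eta)$ and $\eta^s=(\pi^\sharp\eta,-\eta)$ in $TM\oplus T^*M$.
\end{theorem}

The vectors $\zeta^t$ span $\ker ds$. If $\alpha,\beta$ are closed one-forms, the flow of $\beta^t+\alpha^s$ preserves $\Omega$. It covers the flow of $\pi^\sharp\alpha$ through $s$, and that of $\pi^\sharp\beta$ through $t$. If a local symplectomorphism $\Theta$ satisfies $s\Theta=fs$ and $t\Theta=ht$, with $f,h$ diffeomorphisms of $M$, then
\begin{equation}\label{eq:natural}
d\Theta(\eta^s)=(f_*\eta)^s,\qquad d\Theta(\zeta^t)=(h_*\zeta)^t .
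\end{equation}

We also need the Poisson form of Moser's argument; see for instance \cite{FM}. Here $B^\flat v=\iota_vB$.

\begin{lemma}\label{lem:moser}
Let $B=d\vartheta$ be a two-form such that $1+\tau B^\flat\pi^\sharp$ is invertible for $\tau\in[0,1]$. Then $\pi_\tau^\sharp=\pi^\sharp(1+\tau B^\flat\pi^\sharp)^{-1}$ defines Poisson structures, and the flow $f_\tau$ of $-\pi_\tau^\sharp\vartheta$ satisfies $f_\tau^*\pi_\tau=\pi$.
\end{lemma}

\section{Rigidity of actions preserving the Poisson structure}

This section contains the proof of Theorem \ref{thm:A}, and the rest of the paper does not depend on it. Let $d=\dim G\geq1$ and $l=20d$. We use the following extension to manifolds of the theorem of Bondarenko, Radchenko and Viazovska on spherical designs \cite{BRV}. It is the only place in this section where $G$ must be connected.

\begin{theorem}[Gariboldi, Gigante \cite{GG}]\label{thm:GG}
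Let $Q$ be a closed connected oriented Riemannian manifold of dimension $d$ and volume one, and let $k>d/2$. There is a constant $C$ such that, for every $n\ge1$, there are points $x_1,\dots,x_n\in Q$ with
\[
\Big|\frac1n\sum_{i=1}^nf(x_i)-\int_Qf\Big|\le Cn^{-k/d}\|f\|_{W^{k,2}}\qquad\text{for all }f\in W^{k,2}(Q).
\]
\end{theorem}

If $|f|_1$ and $|h|_1$ are small, the standard tame estimates \cite{Hamilton} give
\[
|f^{-1}|_k\le C_k|f|_k,\qquad |fh|_k\le|h|_k+C_k\big(|f|_k+|f|_1|h|_k\big).
\]
Moreover $fh-\id$ differs from $(f-\id)+(h-\id)$ by at most $C|f|_1|h|_0$. By induction on $p$, there is $c>0$ such that $\sum_i|f_i|_1\le c$ implies
\begin{gather}
|f_1\cdots f_p|_k\le C_k\sum_i|f_i|_k\qquad(k\ge0),\label{eq:prod}\\
\Big\|f_1\cdots f_p-\id-\sum_i(f_i-\id)\Big\|_0\le C\sum_i|f_i|_1\sum_i|f_i|_0 .\label{eq:lin}
\end{gather}
These constants do not depend on $p$, because $\prod_i(1+C_k|f_i|_1)\le e^{C_kc}$.

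\begin{lemma}\label{lem:step}
Let $\trho_g=\phi\rho_g\phi^{-1}$, let $n\ge1$, and suppose that $n|\phi|_1$ is small. There are a word $w$ in elements of $\rho(G)\cup\trho(G)$ and a diffeomorphism $\phi'$ such that $w^{-1}\trho_gw=\phi'\rho_g\phi'^{-1}$ and
\begin{align}
|w|_k+|\phi'|_k&\le C_k\,n|\phi|_k\qquad(k\ge0),\label{eq:high}\\
|\phi'|_0&\le C\big(n^2|\phi|_0|\phi|_1+n^{-19}|\phi|_l\big).\label{eq:low}
\end{align}
The constants depend only on $\rho$.
\end{lemma}

\begin{proof}
Write $\phi=\id+v$ and $\phi^g=\rho_g\phi\rho_g^{-1}=\id+v^g$, and let $\bar v=\int v^g\,dg$. Apply Theorem \ref{thm:GG} on $G$, with $k=l$, to the functions $g\mapsto v^g(x)$. Using $n+1$ nodes $g_i$ and then $n$ nodes $h_j$, we get
\[
\Big\|\sum_{i=1}^{n+1}v^{g_i}-\sum_{j=1}^nv^{h_j}-\bar v\Big\|_0\le Cn^{-19}|\phi|_l .
\]
Put $c_g=\trho_g\rho_g^{-1}=\phi\circ(\phi^g)^{-1}$ and
\[
w=c_{g_1}\cdots c_{g_{n+1}}c_{h_1}^{-1}\cdots c_{h_n}^{-1},\qquad e=\pr\circ(\id+\bar v),\qquad\phi'=w^{-1}\phi e^{-1}.
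\]
The diffeomorphism $e$ commutes with $\rho$, which gives the conjugacy relation. It satisfies $|e|_k\le C_k|\phi|_k$ and $e=\id+\bar v+O(|\phi|_0^2)$. Now \eqref{eq:high} follows from \eqref{eq:prod}. By \eqref{eq:lin}, up to errors bounded by the right side of \eqref{eq:low},
\[
w-\id=\sum_i(v-v^{g_i})-\sum_j(v-v^{h_j})=v-\bar v,
\]
and so $\phi'-\id=-(v-\bar v)+v-\bar v=0$ up to such errors.
\end{proof}

Poisson diffeomorphisms form a closed group, so Theorem \ref{thm:A} is a special case of the next statement.

\begin{theorem}
If $d_l(\trho,\rho)$ is small enough, then $\trho_g\psi=\psi\rho_g$ for a diffeomorphism $\psi$ in the $C^\infty$-closure of the group generated by $\rho(G)$ and $\trho(G)$.
\end{theorem}

\begin{proof}
Fix a small $\eps_0>0$, and put $\eps_{i+1}=\eps_i^{3/2}$ and $n_i=\lceil\eps_i^{-1/5}\rceil$. By Lemma \ref{lem:palais} we can start from a conjugation $\phi_0$ with $|\phi_0|_l\le\eps_0$. Let $w_i$ and $\phi_{i+1}$ be obtained from $\phi_i$ and $n_i$ by Lemma \ref{lem:step}. We claim that
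\[
|\phi_i|_0\le\eps_i,\qquad|\phi_i|_l\le\eps_i^{-1/2}.
\]
Assume this for $i$. Since $l\ge20$, interpolation gives $|\phi_i|_1\le C\eps_i^{37/40}$, so the lemma applies. It yields
\[
|\phi_{i+1}|_0\le C\big(\eps_i^{61/40}+\eps_i^{33/10}\big),\qquad|\phi_{i+1}|_l\le C\eps_i^{-7/10}.
\]
This is the claim for $i+1$, provided $\eps_0$ is small.

For any $k$, \eqref{eq:high} gives
\[
|\phi_i|_k\le(2C_k)^i\eps_i^{-2/5}|\phi_0|_k\le C_k'\eps_i^{-1/2},
\]
where $C_k'$ may depend on $\trho$. Interpolating between the orders $0$ and $3k$, we get $|\phi_i|_k=O(\eps_i^{1/2})$, and then $|w_i|_k=O(\eps_i^{3/10})$. Also $\sum_i|w_i|_1\le C\sum_i\eps_i^{29/40}$ is small. By \eqref{eq:prod}, the sequence $\psi_i=w_0\cdots w_{i-1}$ is bounded in every $C^k$, is $C^1$-close to the identity, and is Cauchy in $C^0$. Hence it converges in $C^\infty$ to a diffeomorphism $\psi$. Finally $\psi_i^{-1}\trho_g\psi_i=\phi_i\rho_g\phi_i^{-1}\to\rho_g$.
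\end{proof}

The next example shows that connectedness is needed in both of our theorems. Its Poisson structure is modelled on those of M\u arcu\c t \cite{Marcut}, whose groups of Poisson diffeomorphisms are not locally path-connected.

\begin{example}\label{ex:finite}
Let $p$ be a smooth odd $1$-periodic function with a simple zero at $0$ and a triple zero at $1/2$. Let $I_n\subset(0,1)$ be disjoint closed intervals tending to $0$. On $\R/\Z$ choose $\chi_n\ge0$, positive exactly on the interior of $I_n$, and $b_n$, equal to $1$ on $I_n$ and to $0$ on the other intervals. Take even integers $N_n\ge n\|b_n\|_n$. If $c_n>0$ decreases fast enough, the series
\[
\pi=\sum_nc_n\chi_n(x)\,p(N_ny)\,\partial_x\wedge\partial_y
\]
converges in $C^\infty$ on $\R^2/\Z^2$. The involutions $\sigma(x,y)=(x,-y)$ and $\sigma_n(x,y)=(x,b_n(x)/N_n-y)$ preserve $\pi$, and $\sigma_n\to\sigma$ in $C^\infty$. At a fixed point of $\sigma$, the tensor $\pi$ vanishes to order one or to infinite order. At the fixed points $(x,1/(2N_n))$ of $\sigma_n$, with $x$ interior to $I_n$, it vanishes to order three. So no Poisson diffeomorphism conjugates $\sigma_n$ to $\sigma$.
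\end{example}

\section{Rigidity of pre-Hamiltonian actions: the case $\pi_G=0$}

In this section $\rho$ and $\trho$ preserve $\pi$, and $\widehat X=\pi^\sharp\alpha_X$ for closed one-forms $\alpha_X$ depending linearly on $X$. Passing to a finite cover, we assume that $G=K\times Z$, with $K$ simply connected and $Z$ a torus. Replacing $\alpha$ by its average
\begin{equation}\label{eq:av}
X\longmapsto\int_G\rho_g^*\alpha_{\Ad_gX}\,dg,
\end{equation}
we assume that it is equivariant, that is, $\LL_{\widehat X}\alpha_Y=\alpha_{[X,Y]}$.

Put $\eps=d_1(\trho,\rho)$. All constants, including the radii $r$ and those implicit in $O(\cdot)$, depend only on $(M,\pi,\rho,\alpha)$ unless stated otherwise. We shrink $r$ finitely many times, and take $\eps$ small compared with $r$.

The vector fields $\alpha_X^t+\alpha_X^s$ are tangent to the zero section. By Gronwall's lemma, an integral curve of $\beta_\tau^t+\alpha_{X_\tau}^s$, with $X_\tau$ bounded, therefore satisfies
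\begin{equation}\label{eq:gronwall}
|a_\tau|\le C\big(|a_0|+\sup_\tau\|\beta_\tau-\alpha_{X_\tau}\|_0\big)
\end{equation}
on any fixed time interval. In particular it exists on that interval if the right side is small. For $v\in\R^m$, let $e_v$ be the exact one-form $d\langle v,\cdot\rangle$ on $M$.

\subsection{An infinitesimal momentum map for the perturbed action}

\begin{lemma}\label{lem:circle}
Let $G=\R/\Z$, and let $\rho_\tau$ and $\trho_\tau$ be the flows of $Y=\pi^\sharp\alpha$ and $\widetilde Y$. There is a closed one-form $\talpha$ with $\pi^\sharp\talpha=\widetilde Y$ and $\|\talpha-\alpha\|_0\le C\eps$, such that the time-one map of $\talpha^t+\alpha^s$ is the identity on $U_r$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and $\zeta\in T_x^*M$ with $|\zeta|\le r$. Put $\xi=\alpha(x)+\zeta$ and $\sigma=\eps+|\zeta|$. For $\tau\in[0,1]$ let
\[
\eta_\tau=\trho_{\tau*}\xi-\alpha(\trho_\tau x),\qquad\beta_\tau=\alpha+e_{\eta_\tau}.
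\]
The forms $\beta_\tau$ are closed, and $\beta_\tau(\trho_\tau x)=\trho_{\tau*}\xi$. Since $\alpha$ is $\rho$-invariant, $\eta_\tau=O(\sigma)$. Hence the flow $b_\tau$ of $\pi^\sharp\beta_\tau$ is $O(\sigma)$-close in $C^1$ to $\rho_\tau$, and so to $\trho_\tau$.

Let $a_\tau$ be the integral curve of $\beta_\tau^t+\alpha^s$ starting at $0_x$. Then $s(a_\tau)=\rho_\tau x$, $t(a_\tau)=b_\tau x$ and $|a_\tau|=O(\sigma)$. So $\Psi_x(\zeta)=a_1$ belongs to $T_x^*M$, and $\Psi_x(0)=O(\eps)$. By variation of constants and \eqref{eq:natural},
\[
d\Psi_x(\dot\zeta)=\int_0^1\Big((b_1b_\tau^{-1})_*\big(e_{\trho_{\tau*}\dot\zeta}\,(b_\tau x)\big)\Big)^t\,d\tau=\dot\zeta+O(\sigma|\dot\zeta|).
\]
Thus $\Psi_x$ has a unique zero $\zeta(x)$ in the ball $|\zeta|\le r$. It is $O(\eps)$, and it is smooth in $x$ by the implicit function theorem. Define $\talpha(x)=\alpha(x)+\zeta(x)$, and take $\zeta=\zeta(x)$ from now on.

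Since $b_1x=t(0_x)=x$, the curve $z_\tau=b_\tau^{-1}\trho_\tau x$ is closed. Let $v=\widetilde Y(x)-\pi^\sharp\xi$. As $\trho_\tau$ preserves $\widetilde Y$ and $\pi$, we have in $\R^m$
\[
\frac{dz_\tau}{d\tau}=(db_\tau)^{-1}\big((\widetilde Y-\pi^\sharp\beta_\tau)(\trho_\tau x)\big)=d(b_\tau^{-1}\trho_\tau)(v)=v+O(\eps|v|).
\]
Integration over $[0,1]$ gives $v=0$. Hence $\pi^\sharp\talpha=\widetilde Y$ and $b_\tau x=\trho_\tau x$.

Now let $x$ vary. We obtain a smooth loop of maps $a_\tau:M\to T^*M$ with $sa_\tau=\rho_\tau$ and $ta_\tau=\trho_\tau$, whose velocity is $a'_\tau=(\trho_{\tau*}\talpha)^t+\alpha^s$. Cartan's formula gives
\[
\frac d{d\tau}a_\tau^*\lambda=\talpha-\alpha+d\big(\lambda(a_\tau')\big).
\]
Integrating, we see that $\talpha-\alpha$ is exact. So $\talpha$ is closed, and it is $\trho$-invariant because $\talpha(\widetilde Y)=0$. Therefore the loops $a_\tau(x)$ are integral curves of $\talpha^t+\alpha^s$.

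The time-one map of this vector field is defined on $U_r$ by \eqref{eq:gronwall}. It fixes the zero section and preserves $\Omega$, $s$ and $t$. By \eqref{eq:natural} it preserves the vector fields $e_v^t$, which span $\ker ds$. Its fixed set in each fibre of $U_r$ is then open, closed and nonempty.
\end{proof}

\begin{proposition}\label{prop:lift}
There are closed one-forms $\talpha_X$, linear and $\trho$-equivariant in $X$, with $\pi^\sharp\talpha_X=\widetilde X$ and $\|\talpha-\alpha\|_0\le C\eps$. There is also an action $\Theta$ of $G$ on an open set containing $U_r$ such that
\[
\Theta_g^*\Omega=\Omega,\qquad s\Theta_g=\rho_gs,\qquad t\Theta_g=\trho_gt,\qquad|\Theta_ga|\le C(|a|+\eps).
\]
\end{proposition}

\begin{proof}
Choose a basis of $\g$ consisting of vectors $X$ with $\exp X=1$, and containing a basis of the lattice of $Z$. Apply Lemma \ref{lem:circle} to each of them, and extend linearly to a map $\talpha^0$. Let $\talpha$ be its average \eqref{eq:av} with respect to $\trho$. This proves the first assertion.

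Averaging does not change $\talpha^0_X$ for central $X$. Indeed, $\trho_g^*\talpha^0_X-\talpha^0_X$ is closed and lies in $\ker\pi^\sharp$. It annihilates the generators of $\trho$, so it is invariant. As a function of $g$ it is therefore a continuous homomorphism from $G$ to a vector space, and it vanishes.

By equivariance, $X\mapsto\talpha_X^t+\alpha_X^s$ is a Lie algebra action. By \eqref{eq:gronwall} it can be integrated along all paths in $G$ of a given bounded length, starting from any point of a disc bundle $U_{r_1}$ independent of $\trho$. The result is invariant under homotopies through such paths. A loop of bounded length in $K\times Z$ is homotopic, through loops of bounded length, to a product of boundedly many of the chosen circles in $Z$ and their inverses. These act trivially by Lemma \ref{lem:circle}. We thus obtain maps $\Theta_g$ on $U_{r_1}$, with $\Theta_g\Theta_h=\Theta_{gh}$ wherever this is defined. For small $r$, the set $\bigcup_g\Theta_g(U_r)$ lies in $U_{r_1}$ and is invariant.
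\end{proof}

\subsection{A defining map for the zero section}

We have no uniform bound on the derivatives of $\talpha$ or of $\Theta_g$. We therefore need an equation for the zero section with finer estimates than those of a tubular neighbourhood. Regard $\pi_x^\sharp$ as a skew-symmetric $m\times m$ matrix $\Pi(x)$ that vanishes on the normal space of $M$. For $0<\kappa\le1$ and a tangent vector $w$ to $U_r$, put
\[
|w|_\kappa=|ds(w)|+\kappa|w|.
\]

\begin{lemma}\label{lem:F}
For each $\kappa\in(0,1]$ there is a smooth map $F:U_r\to\R^m$, with $F(a)\in T^*_{s(a)}M$ and $F(0_x)=0$, such that at every point $a$, with $\sigma=|a|$,
\begin{gather}
dF(\eta^t)=\eta+O(\sigma|\eta|),\qquad dF(\eta^s)=-\eta+O(\sigma|\eta|),\label{eq:F1}\\
\kappa|dF(w)|\le C|w|_\kappa,\label{eq:F2}\\
\Pi(s(a))\,dF(w)=dt(w)-ds(w)+O\big(\sigma(|dt(w)|+|w|_\kappa)\big).\label{eq:F3}
\end{gather}
The radius $r$ and the constants do not depend on $\kappa$.
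\end{lemma}

\begin{proof}
\emph{Step 1: a spectral partition of unity.}
Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\kappa_j=2^j\kappa$ and
\[
\chi_0(h)=\chi(h/\kappa),\qquad\chi_j(h)=\chi(h/\kappa_j)-\chi(h/\kappa_{j-1})\quad(j\geq1).
\]
The matrices $P_j(x)=\chi_j(i\Pi(x))$ are real, symmetric and smooth in $x$. They commute with $\Pi(x)$, preserve $T_xM$, have norm at most $1$, and sum to the identity. Near any point, all but at most $3m$ of them vanish identically. From the supports of the $\chi_j$ we get
\begin{equation}\label{eq:P1}
|\Pi P_j|\le2\kappa_j,\qquad\kappa_j|P_jv|\le2|\Pi v|+\kappa|v|\quad(v\in\R^m).
\end{equation}
We claim that
\begin{equation}\label{eq:P2}
\kappa_j|dP_j|\le C,\qquad|\Pi\,dP_j|\le C,\qquad|dP_j(\Pi\eta)|\le C|\eta|.
\end{equation}
In an orthonormal eigenbasis of a Hermitian matrix $H$, with eigenvalues $h_p$, the derivative of $f(H)$ in the direction $\dot H$ has entries $f[h_p,h_q]\dot H_{pq}$. Here $f[\cdot,\cdot]$ is the divided difference \cite[Section V.3]{Bhatia}. The Lipschitz constants of $\chi_j(h)$ and $h\chi_j(h)$ are at most $C/\kappa_j$ and $C$. Since
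\[
h_p\,\chi_j[h_p,h_q]=(h\chi_j)[h_p,h_q]-\chi_j(h_q),
\]
we obtain $(\kappa_j+|h_p|+|h_q|)\,|\chi_j[h_p,h_q]|\le C$. This gives the first two inequalities. The flow of $\pi^\sharp e_\eta$ preserves $\pi$, so $d\Pi(\Pi\eta)=A\Pi+\Pi A^{\mathsf T}$ for a matrix $A=O(|\eta|)$. In this direction $|\dot H_{pq}|\le C|\eta|(|h_p|+|h_q|)$, which gives the third.

\emph{Step 2: definition of $F$.}
For small $\xi\in T_x^*M$, put $v_j=P_j(x)\xi$. Start at $0_x$ and follow the vector fields $e^t_{v_0},e^t_{v_1},\dots$, in this order, each for unit time. Call the endpoint $E(\xi)\in T^*_xM$. Locally at most $3m$ flows occur, so
\[
E(\xi)=\xi+Q_k(x,v_{j_1},\dots,v_{j_k}),\qquad k\le3m.
\]
The finitely many smooth maps $Q_k$ do not depend on $\kappa$, and they vanish to second order at $v=0$. Let $w=(\dot x,\dot a)$ be the image under $dE$ of a tangent vector $(\dot x,\dot\xi)$. Then
\begin{equation}\label{eq:dE}
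\dot a=\dot\xi+O\big(|\xi|^2|\dot x|+|\xi|\max_j|\dot v_j|\big),\qquad\dot v_j=P_j\dot\xi+dP_j(\dot x)\xi .
\end{equation}
Taking $\dot x=0$, we see that on each fibre $dE=1+O(|\xi|)$. So $E$ has a smooth inverse $F$ on some $U_r$, with $|\xi|$ comparable to $|a|$, and $dF(w)=\dot\xi$.

For $w=\eta^t$ we have $\dot x=0$ and $\dot a=\eta+O(\sigma|\eta|)$. For $w=\eta^s$ we have $\dot x=\Pi\eta$ and $\dot a=-\eta+O(\sigma|\eta|)$. Thus \eqref{eq:F1} follows from \eqref{eq:dE} and the third inequality in \eqref{eq:P2}. Likewise \eqref{eq:F2} follows from the first.

\emph{Step 3: proof of \eqref{eq:F3}.}
Let $y$ be the image under $t$ of the path from $0_x$ to $E(\xi)$. During the flow of index $j$ it solves $y'=\Pi(y)v_j$. By \eqref{eq:P1}, $|y'|\le C|\xi|(\kappa_j+|y-x|)$. The earlier flows have smaller indices, and there are at most $3m$ of them. Hence $|y-x|\le C|\xi|\kappa_j$ during this flow.

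Put $R=|\dot x|+|\Pi(x)\dot\xi|+\kappa|\dot\xi|$. By \eqref{eq:P1} and \eqref{eq:P2},
\[
\kappa_j|\dot v_j|\le CR,\qquad\Pi(x)\dot v_j=P_j\Pi(x)\dot\xi+O(|\xi|R).
\]
So the variation $\dot y$ of the path, which starts at $\dot x$, satisfies
\[
\dot y'=d\Pi(\dot y)v_j+\Pi(y)\dot v_j=P_j\Pi(x)\dot\xi+O\big(|\xi|(|\dot y|+R)\big).
\]
It follows that $\dot y=O(R)$ throughout. Summing over $j$ gives
\[
dt(w)=\dot x+\Pi(x)\dot\xi+O(|\xi|R).
\]
For small $r$, this identity and \eqref{eq:F2} imply $R\le C(|dt(w)|+|w|_\kappa)$. This proves \eqref{eq:F3}.
\end{proof}

\subsection{The conjugation}

\begin{theorem}\label{thm:zero}
Let $\rho$ be an action of a compact connected group whose generators are of the form $\pi^\sharp\alpha_X$ with $d\alpha_X=0$. Every action $\trho$ that preserves $\pi$ and is sufficiently $C^1$-close to $\rho$ is conjugate to $\rho$ by a Hamiltonian diffeomorphism.
\end{theorem}

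\begin{proof}
\emph{Step 1: an invariant section.}
Let $\Theta$ be the action of Proposition \ref{prop:lift}. By \eqref{eq:natural}, $d\Theta_g$ is uniformly bounded on $\ker ds$. Hence, on $U_r$,
\[
|d\Theta_g(w)|\le C|w|+L\,|ds(w)|,
\]
where $L\ge1$ is finite but depends on $\trho$. Take $\kappa=1/L$. Then $|d\Theta_g(w)|_\kappa\le C|w|_\kappa$, with $C$ independent of $\trho$.

Let $F$ be given by Lemma \ref{lem:F}. On a smaller $U_r$, each map $\rho_g^{-1}F\Theta_g$ is $O(\eps)$ on the zero section and satisfies \eqref{eq:F1}--\eqref{eq:F3} with $\sigma=|a|+\eps$. For \eqref{eq:F1} use \eqref{eq:natural}, and for \eqref{eq:F2} use the choice of $\kappa$. For \eqref{eq:F3} use also $\Pi(x)\rho_g^{-1}=\rho_g^{-1}\Pi(\rho_gx)$ and
\[
\rho_g^{-1}ds(d\Theta_gw)=ds(w),\qquad\rho_g^{-1}dt(d\Theta_gw)=dt(w)+O(\eps|dt(w)|).
\]
These estimates are preserved by convex combinations, so they hold for
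\[
F_u=(1-u)F+u\int_G\rho_g^{-1}F\Theta_g\,dg,\qquad u\in[0,1].
\]
By \eqref{eq:F1}, $F_u$ has exactly one zero $N_u(x)$ in the fibre of $U_r$ over $x$. It is $O(\eps)$, it is smooth in $(u,x)$, and $N_0=0$. Since $F_1\Theta_g=\rho_gF_1$, uniqueness gives $\Theta_gN_1=N_1\rho_g$. So the maps $\phi_u=t\circ N_u$ satisfy
\[
\phi_0=\id,\qquad\trho_g\phi_1=\phi_1\rho_g .
\]

Let $v\in T_xM$ and $w=dN_u(v)$. Write $w=w_0+w_1$, with $w_0$ the horizontal lift of $v$ and $w_1$ vertical. As $dF_u(w)=0$, \eqref{eq:F1} and \eqref{eq:F2} give $\kappa|w_1|\le C\kappa|dF_u(w_0)|\le C|v|$. Thus $|w|_\kappa\le C|v|$, and \eqref{eq:F3} yields
\begin{equation}\label{eq:dphi}
d\phi_u(v)=v+O(\eps|v|).
\end{equation}
So $\phi_u$ is $C^1$-close to the identity, and is a diffeomorphism.

\emph{Step 2: a Poisson conjugation.}
Put $B_u=N_u^*\Omega$, and let $\eta\in T_x^*M$. At $N_u(x)$ the differential $dF_u$ takes values in $T_x^*M$. By \eqref{eq:F1} there is a unique $\zeta\in T^*_{\phi_u(x)}M$ with $dF_u(\eta^s+\zeta^t)=0$, and $\zeta=\eta+O(\eps|\eta|)$. Then $\eta^s+\zeta^t=dN_u(\pi^\sharp\eta)$, and therefore
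\[
d\phi_u(\pi^\sharp\eta)=\pi^\sharp\zeta,\qquad B_u^\flat\pi^\sharp\eta=\phi_u^*\zeta-\eta .
\]
With \eqref{eq:dphi}, this shows that
\[
B_u^\flat\pi^\sharp=O(\eps),\qquad(\phi_u^*\pi)^\sharp=\pi^\sharp(1+B_u^\flat\pi^\sharp)^{-1}.
\]
The form $B_1$ is $\rho$-invariant, so the $\rho$-average $\bar\vartheta$ of $N_1^*\lambda$ is a primitive of it. Apply Lemma \ref{lem:moser} to $B_u$ with the primitive $N_u^*\lambda+u(\bar\vartheta-N_1^*\lambda)$, and let $f^u$ be the time-one map. This primitive is zero for $u=0$ and invariant for $u=1$. Hence $f^0=\id$, and $f^1$ commutes with $\rho$. So $\psi_u=\phi_uf^u$ is a smooth path of Poisson diffeomorphisms, with $\psi_0=\id$ and $\trho_g\psi_1=\psi_1\rho_g$.

\emph{Step 3: a Hamiltonian conjugation.}
The vector fields $V_u=(d\psi_u)^{-1}\partial_u\psi_u$ are Poisson. Let $\bar V_u$ be their $\rho$-averages. Since $[V_u,\widehat X]=\pi^\sharp d(\alpha_X(V_u))$, we have
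\[
V_u-\rho_{\exp(-X)}^*V_u=\pi^\sharp d\int_0^1\alpha_X(V_u)\circ\rho_{\exp(-\tau X)}\,d\tau .
\]
Write $g=\exp(-X(g))$, with $X(g)$ bounded and measurable, and integrate over $G$. We get $V_u-\bar V_u=\pi^\sharp dh_u$ for a smooth family of functions $h_u$. The flow $k_u$ of $-\bar V_u$ commutes with $\rho$, and $\psi_uk_u$ is the Hamiltonian flow of $h_u\circ\psi_u^{-1}$. We take $\psi=\psi_1k_1$.
\end{proof}

\section{Rigidity of pre-Hamiltonian actions: the general case}

We again take $G=K\times Z$, and write $\g=\kk\oplus\fz$, where $\kk=\bigoplus\kk_i$ is a sum of simple ideals.

\subsection{Cobrackets of compact groups}

Since $G$ is compact, $\delta(X)=[X,\rr]$ for some $\rr\in\wedge^2\g$ with $[\rr,\rr]$ invariant. On a compact simple Lie algebra $\kk_i$ such bivectors are classified in \cite{LS} (see also \cite{Alekseev}). They have the form $c_i\rr_i+\uu_i$, where $c_i\in\R$, $\rr_i$ is the standard $r$-matrix of \cite{LW} for a Cartan subalgebra $\ft_i$ and a choice of positive roots, and $\uu_i\in\wedge^2\ft_i$. The bivector $\rr_i$ is $\ft_i$-invariant. If $c_i\ne0$, the dual Lie algebra $\kk_i^*$ is solvable, and its derived algebra is the annihilator of $\ft_i$. For completeness we deduce the general case.

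\begin{lemma}\label{lem:r}
There is a Cartan subalgebra $\ft=\ft_K\oplus\fz$ of $\g$ such that one can take $\rr=\sum c_i\rr_i+\uu$, with the $\rr_i$ standard for $\ft$ and $\uu\in\ft_K\wedge\ft$.
\end{lemma}

\begin{proof}
The element $[\rr,\rr]$ is invariant and has no component in $\wedge^3\fz$, so it lies in $\bigoplus\wedge^3\kk_i$. The component of $\rr$ in $\wedge^2\kk_i$ is $c_i\rr_i+\uu_i$, as above. Let $\g'$ be the sum of the $\kk_i$ with $c_i\ne0$, let $\ft'$ be the sum of the corresponding $\ft_i$, and let $\g''$ be the complementary ideal. Recall that solvable subalgebras of $\g$ are abelian.

Suppose $c_i\neq0$, and view the component of $\rr$ in $\kk_i\wedge\kk_i^\perp$ as a map $\kk_i^*\to\kk_i^\perp$. Up to sign it is a Lie algebra homomorphism, because $[\rr,\rr]$ has no component in $\wedge^2\kk_i\otimes\kk_i^\perp$. Its image is abelian, so this component lies in $\ft_i\wedge\kk_i^\perp$. Hence
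\[
\rr=\sum c_i\rr_i+\uu'+\sum_pH_p\wedge B_p+\rr'',
\]
where $\uu'\in\wedge^2\ft'$, the $H_p$ form a basis of $\ft'$, $B_p\in\g''$ and $\rr''\in\wedge^2\g''$. The mixed components of $[\rr,\rr]$ now give $[B_p,B_q]=0$ and $[B_p,\rr'']=0$. Also $[\rr'',\rr'']=0$, since $[\uu_i,\uu_i]=0$.

The image $\mathfrak f$ of $\rr''^\sharp$ is therefore a subalgebra with a nondegenerate $2$-cocycle. Such a cocycle pairs the centre of $\mathfrak f$ trivially with $[\mathfrak f,\mathfrak f]$. On the semisimple algebra $[\mathfrak f,\mathfrak f]$ it is a coboundary, hence degenerate unless $[\mathfrak f,\mathfrak f]=0$. So $\mathfrak f$ is abelian. The $B_p$ normalize $\mathfrak f$, so together with $\mathfrak f$ they span a solvable, hence abelian, subalgebra. Extend it to a Cartan subalgebra $\ft''$ of $\g''$, and put $\ft=\ft'\oplus\ft''$. Finally, the component of $\rr$ in $\wedge^2\fz$ does not affect $\delta$ and can be dropped.
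\end{proof}

\subsection{Lagrangian subalgebras and momentum maps}

Let $\fd=\g\oplus\g^*$ be the Drinfeld double, with its invariant pairing. Our convention is $\langle[\xi,\xi'],X\rangle=\delta(X)(\xi,\xi')$. For a Poisson action, define $j:T^*M\to\g^*$ by $\langle j\eta,X\rangle=-\eta(\widehat X)$.

Following \cite{Ginzburg}, call the action \emph{cotangential} if $\widehat X=\pi^\sharp\gamma_X$ for some linear map $\gamma:\g\to\Omega^1(M)$. The functions $\Lambda(X,Y)=\gamma_Y(\widehat X)$ then do not depend on $\gamma$, and $j\eta=\Lambda_x(X,\cdot)$ whenever $\pi^\sharp\eta=\widehat X(x)$. Put
\[
\ell_xX=X+\Lambda_x(X,\cdot),\qquad\fl_x=\ell_x(\g).
\]
This is a Lagrangian subspace of $\fd$ transverse to $\g^*$. The next lemma is essentially due to Drinfeld \cite{Drinfeld} and Lu \cite{Lu}.

\begin{lemma}\label{lem:double}
Let $\rho$ be a Poisson action.
\begin{enumerate}
\item[(i)] The set $\{(\eta,X+j\eta):\eta\in T_x^*M,\ \pi^\sharp\eta=\widehat X(x)\}\subset T^*M\times\fd$ is invariant under $(\rho_{g*},\Ad_g)$.
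\item[(ii)] If $\alpha$ is an infinitesimal momentum map, seen as a $\g^*$-valued one-form, then
\begin{equation}\label{eq:dLambda}
d(\Lambda(X,Y))(v)=\langle\alpha(v),[\ell_xX,\ell_xY]\rangle,\qquad v\in T_xM .
\end{equation}
Equivalently, the derivative of $x\mapsto\fl_x$ along $v$ is the infinitesimal adjoint action of $\alpha(v)$ on $\fl_x$.
\item[(iii)] If $\rho$ is cotangential, each $\fl_x$ is a subalgebra, and $\fl_{\rho_gx}=\Ad_g\fl_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element $Y\in\g$ acts on sections of $T^*M\times\fd$ by $(\eta,\zeta)\mapsto(\LL_{\widehat Y}\eta,\widehat Y\zeta+[Y,\zeta])$. For constant $X$ it sends $(\eta,X+j\eta)$ to $(\eta',X'+j\eta')$, where $\eta'=\LL_{\widehat Y}\eta$ and $X'=[Y,X]+\delta(Y)^\sharp j\eta$. By \eqref{eq:poisson}, $\pi^\sharp\eta'-\widehat{X'}=\LL_{\widehat Y}(\pi^\sharp\eta-\widehat X)$. So the pairs $(\eta,X+j\eta)$ form an invariant subbundle, on which $\pi^\sharp\eta-\widehat X$ is an equivariant map to $TM$.

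(ii) Evaluate on $v$ the identity
\[
\alpha_{[X,Y]}=\iota_{\widehat X}d\alpha_Y-\iota_{\widehat Y}d\alpha_X+d(\Lambda(X,Y)).
\]
Then use $d\alpha(v',v)=[\alpha(v'),\alpha(v)]$, $\alpha(\widehat X)=\Lambda(X,\cdot)$ and the invariance of the pairing.

(iii) Equivariance follows from (i). On a symplectic leaf $\pi^\sharp$ is invertible, so $\gamma$ restricts to an infinitesimal momentum map, and the local computation (ii) applies. The derivative of $\fl_x$ along $\widehat Y$ is thus the action of $\Lambda_x(Y,\cdot)$. By equivariance it is also the action of $-Y$. Hence $\ell_xY$ normalizes $\fl_x$.
\end{proof}

In the rest of this subsection the group is $K$, with the cobracket $\delta^0$ defined by $\sum c_i\rr_i$. Its double group $D$ is a product over the simple factors $K_i$. The factor is $K_i^{\mathbb C}$, with dual group $A_iN_i$, if $c_i\ne0$, and it is $K_i\ltimes\kk_i^*$, with dual group $\kk_i^*$, if $c_i=0$. Thus $D=K^*K=KK^*$ and $K\cap K^*=1$. The subgroup $K$ is maximal compact, and it is its own normalizer.

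Identify $K^*$ with $D/K$, and put $\theta_X=\langle db\,b^{-1},X\rangle$. The left action of $K$ on $D/K$ is the dressing action \cite{LW}. With the appropriate sign of the dual Poisson structure $\pi_{K^*}$, it has $\theta$ as an infinitesimal momentum map, and $\fl_b=\Ad_b\kk$. The $D$-equivariant identification $T_b^*(D/K)=\fl_b^\perp=\fl_b$ takes $\theta_X(b)$ to $\ell_bX$. Hence, for $k\in K$,
\begin{equation}\label{eq:theta}
k_*(\theta_X(b))=\theta_Y(k\cdot b),\qquad Y=\pr_\kk\Ad_k(\ell_bX),
\end{equation}
where $\pr_\kk$ is the projection along $\kk^*$. For $H\in\ft_K$ we have $\delta^0(H)=0$, so $\theta_H$ is closed and left invariant.

\begin{proposition}\label{prop:J}
For every cotangential Poisson action of $(K,\delta^0)$, the equation $\fl_x=\Ad_{J(x)}\kk$ defines a smooth equivariant Poisson map $J:M\to K^*$ with $\pi^\sharp J^*\theta_X=\widehat X$. Moreover, $b\mapsto\Ad_b\kk$ embeds $K^*$ in the Grassmannian of $\fd$.
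\end{proposition}

\begin{proof}
Consider the Lagrangian subalgebras $\fl\subset\fd$ such that $\Ad_k\fl\cap\kk^*=0$ for all $k\in K$. They form a locally closed subset of the Grassmannian. It contains every $\Ad_b\kk$ and, by Lemma \ref{lem:double}, every $\fl_x$.

Let $L\subset D$ be the connected Lie subgroup integrating such an $\fl$. It acts on $K^*\backslash D\cong K$ with discrete stabilizers, hence with open orbits, hence transitively. As $K$ is simply connected, $L$ is diffeomorphic to $K$. So $L$ is compact, and it is conjugate to $K$. Therefore $\fl=\Ad_b\kk$ for a unique $b\in K^*$. Our set is thus a locally closed free orbit of $K^*$. It follows that this orbit is embedded, and that $J$ is smooth and equivariant.

The derivative of $\fl_x$ along $v$ is the action of $(J^*\theta)(v)$. If $v$ is tangent to a symplectic leaf, it is also the action of $\gamma(v)$. Since $K^*$ acts freely, $J^*\theta$ and $\gamma$ agree on the leaves. This gives $\pi^\sharp J^*\theta_X=\widehat X$. Finally $\pi(J^*\theta_X,J^*\theta_Y)=\Lambda(X,Y)=\pi_{K^*}(\theta_X,\theta_Y)\circ J$.
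\end{proof}

We next show that the maximal torus controls the whole momentum map.

\begin{proposition}\label{prop:cont}
Let $\rho$ be a cotangential Poisson action of $(K,\delta^0)$ on $(M,\pi)$, and let $\trho$ be a Poisson action on $(M,\tilde\pi)$. Suppose that $\widehat H=\pi^\sharp\alpha_H$ and $\widetilde H=\tilde\pi^\sharp\talpha_H$ for $H\in\ft_K$, where $\alpha_H,\talpha_H$ are closed and linear in $H$. If $d_1(\trho,\rho)+\|\talpha-\alpha\|_0$ is small, then $\trho$ is cotangential. As this quantity tends to zero, $\tilde J\to J$ in $C^1$.
\end{proposition}

\begin{proof}
For $k\in K$ and $H\in\ft_K$, define a one-form $\beta_{k,H}$ and a map $Y_{k,H}:M\to\kk$ by
\[
\beta_{k,H}=\rho_{k*}\alpha_H-\alpha_H,\qquad Y_{k,H}(\rho_kx)=\pr_\kk\Ad_k\big(H+j\alpha_H(x)\big)-H .
\]
By Lemma \ref{lem:double}(i), $\pi^\sharp\beta_{k,H}=\widehat{Y_{k,H}}$ pointwise. The same holds for the objects $\tilde\beta_{k,H},\tilde Y_{k,H}$ built from $\trho$. By Lemma \ref{lem:palais} they are $C^0$-close to $\beta_{k,H},Y_{k,H}$.

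The form $J^*\theta_H-\alpha_H$ is closed and lies in $\ker\pi^\sharp$, so it is $\rho$-invariant. With \eqref{eq:theta} this gives, pointwise,
\begin{equation}\label{eq:beta}
\beta_{k,H}=J^*(k_*\theta_H-\theta_H)=\langle J^*\theta,Y_{k,H}\rangle .
\end{equation}
Since $\theta_H$ is $K^*$-invariant and $D=KK^*$, the span of the forms $k_*\theta_H-\theta_H$ is $D$-invariant. Their values at the base point are the vectors $\Ad_kH-H$, which span $\kk$. So they span the cotangent space at every point of $D/K$. By \eqref{eq:theta}, the vectors $Y_{k,H}(x)$ therefore span $\kk$ for every $x$.

By compactness, finitely many of these maps, say $Y_1,\dots,Y_p$, span $\kk$ at every point. The same is then true of $\tilde Y_1,\dots,\tilde Y_p$. Write $X=\sum f^X_iY_i=\sum\tilde f_i^X\tilde Y_i$, with the coefficients of least Euclidean norm. These are smooth functions, linear in $X$, and $\tilde f^X_i$ is $C^0$-close to $f_i^X$. The forms $\tilde\gamma_X=\sum\tilde f_i^X\tilde\beta_i$ satisfy $\tilde\pi^\sharp\tilde\gamma_X=\widetilde X$. So $\trho$ is cotangential, and $\tilde J$ exists.

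Now \eqref{eq:beta} applies to both actions. It shows that $\tilde J^*\theta_X=\tilde\gamma_X$ is $C^0$-close to $J^*\theta_X=\sum f_i^X\beta_i$. Hence $\tilde\Lambda$ is $C^0$-close to $\Lambda$. By the last assertion of Proposition \ref{prop:J}, $\tilde J$ is $C^0$-close to $J$. As $\theta$ is a coframe, it is also $C^1$-close.
\end{proof}

\subsection{Rigidity of the action and of its infinitesimal momentum map}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\ft$ and $\uu$ as in Lemma \ref{lem:r}, and let $\alpha$ be an infinitesimal momentum map of $\rho$.

\emph{Step 1: removing $\uu$.}
Since $\delta(\ft)=0$, the maximal torus $T$ preserves $\pi$ under both actions. The forms $\alpha_H$, $H\in\ft$, are closed and $T$-invariant. Proposition \ref{prop:lift}, applied to $T$, gives closed $\trho(T)$-invariant forms $\talpha_H$, $C^0$-close to $\alpha_H$, with $\pi^\sharp\talpha_H=\widetilde H$.

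The functions $\alpha_H(\widehat{H'})$ are locally constant and skew in $H,H'\in\ft$. If $H'\in\ft_K$ and $\exp H'=1$, they are periods of $\alpha_H$ over contractible loops. So they vanish whenever $H$ or $H'$ lies in $\ft_K$. The same holds for $\trho$. The bivectors
\[
\pi_0=\pi-\widehat\uu,\qquad\tilde\pi_0=\pi-\widetilde\uu
\]
are Poisson, and by \eqref{eq:poisson} the group $(K,\delta^0)$ acts on them by the Poisson actions $\rho$ and $\trho$. For $H\in\ft_K$ we have $\pi_0^\sharp\alpha_H=\widehat H$ and $\tilde\pi_0^\sharp\talpha_H=\widetilde H$.

Consider the module $\pi_0^\sharp(\Omega^1(M))$ and the identity $\widehat X=\pi_0^\sharp\alpha_X+\widehat\uu^\sharp\alpha_X$. The module contains the generators of $\ft_K$. Since $\uu\in\ft_K\wedge\ft$, it then contains those of $\fz$, and so it contains all $\widehat X$. Thus $\rho$ is cotangential for $\pi_0$. Propositions \ref{prop:J} and \ref{prop:cont} give $C^1$-close maps $J,\tilde J:M\to K^*$.

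The group $\rho(Z)$ preserves $\pi_0$ and the action of $K$, so $J$ is $Z$-invariant, and likewise $\tilde J$. Let $Z$ act trivially on $K^*$. By equivariance, $J$ and $\tilde J$ are both Poisson maps
\[
(M,\pi)\longrightarrow(K^*,\pi_{K^*}+\widehat\uu).
\]

\emph{Step 2: linearization.}
On $K^*$ write $\widehat\uu=\sum\widehat{H_p}\wedge\widehat{H_p'}$ with $H_p,H_p'\in\ft_K$, and write $\theta_{H_p}=d\nu_p$. The functions $\theta_H(\widehat{H'})$ are constant and vanish at the identity, so they are zero. The vector field $V=\sum\nu_p\widehat{H_p'}$ is tangent to the $T$-orbits, hence complete, and it satisfies $\LL_V(\pi_{K^*}+\tau\widehat\uu)=\widehat\uu$ for all $\tau$. So its flow identifies $\pi_{K^*}+\widehat\uu$ with $\pi_{K^*}$.

The Ginzburg--Weinstein theorem \cite{GW} states that the dual of a compact semisimple group with its standard structure is Poisson diffeomorphic to the dual of the Lie algebra. Applying it to the factors with $c_i\ne0$, we obtain a Poisson diffeomorphism
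\[
\mathcal L:(K^*,\pi_{K^*}+\widehat\uu)\longrightarrow\kk^*.
\]
The Poisson maps $\mu=\mathcal LJ$ and $\tilde\mu=\mathcal L\tilde J$ generate actions of $K$ that preserve $\pi$ and commute with $\rho(Z)$ and $\trho(Z)$ respectively. Together with these they define actions $\rho'$ and $\trho'$ of $G$. The action $\rho'$ is generated by closed one-forms.

We check that $\trho'$ is $C^1$-close to $\rho'$. At a point $x$ with $J(x)=b$, the vector $\pi^\sharp J^*\theta_Y$ is the generator of $Y-\uu^\sharp\Lambda_b(Y,\cdot)\in\g$. Hence the Hamiltonian vector field of $\langle\mu,X\rangle$ is, at $x$, the generator of $A(b)X$. Here $A:K^*\to\operatorname{Hom}(\kk,\g)$ is smooth and does not depend on $M$ or $\rho$. Let $g(X,b)$ be the value at time one of the solution of $\dot gg^{-1}=-A(g\cdot b)X$ with $g(0)=1$. Then
\[
\rho'_{\exp(-X)}(x)=\rho_{g(X,J(x))}(x),\qquad\trho'_{\exp(-X)}(x)=\trho_{g(X,\tilde J(x))}(x).
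\]
It suffices to let $X$ range over a compact ball in $\kk$. The claim follows from the $C^1$-closeness of $\rho,\trho$ and of $J,\tilde J$, together with Lemma \ref{lem:palais}.

\emph{Step 3: the conjugation.}
Theorem \ref{thm:zero} gives a Hamiltonian diffeomorphism $\psi$ of $(M,\pi)$ with $\trho'_g\psi=\psi\rho'_g$. The components of the Poisson maps $\tilde\mu\psi$ and $\mu$ have the same Hamiltonian vector fields, hence the same Poisson brackets. Since $\kk=[\kk,\kk]$, the maps are equal, and so $\tilde J\psi=J$.

We have $\psi_*\widehat H=\widetilde H$ for $H\in\fz$ by construction. This also holds for $H\in\ft_K$, because $\widehat H=\pi^\sharp J^*\theta_H$ and $\widetilde H=\pi^\sharp\tilde J^*\theta_H$. Hence $\psi_*\pi_0=\tilde\pi_0$. For $X\in\kk$ it follows that
\[
\psi_*\widehat X=\psi_*(\pi_0^\sharp J^*\theta_X)=\tilde\pi_0^\sharp\tilde J^*\theta_X=\widetilde X .
\]
As $G$ is connected, $\trho_g\psi=\psi\rho_g$. In particular $\psi_*\alpha$ is an infinitesimal momentum map for $\trho$.

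\emph{Step 4: uniqueness.}
Suppose that $\g=\kk$. The twist $X+\xi\mapsto X+\uu^\sharp\xi+\xi$ is a Lie algebra isomorphism from the double of $\delta$ to the double of $\delta^0$. If $\pi^\sharp\eta=\widehat X(x)$, then $\pi_0^\sharp\eta$ is the generator of $X+\uu^\sharp j\eta$ at $x$. So the twist carries the subalgebra $\fl_x$ of $(\pi,\delta)$ to that of $(\pi_0,\delta^0)$, which is conjugate to $\kk$. Therefore $[\fl_x,\fl_x]=\fl_x$. Since $\fl_x$ pairs perfectly with $\g^*$, formula \eqref{eq:dLambda} determines $\alpha$ from $\Lambda$, which depends only on the action. The same then holds for the conjugate action $\trho$, and $\psi^*\talpha=\alpha$.
\end{proof}

\begin{corollary}\label{cor:EM}
Let $\alpha$ be an infinitesimal momentum map for an action of a compact connected semisimple Poisson Lie group on a closed Poisson manifold. There is $\eps>0$ such that every infinitesimal momentum map $\talpha$ with $\|\talpha-\alpha\|_1<\eps$ equals $\psi_*\alpha$ for a smooth Hamiltonian diffeomorphism $\psi$. The map $\psi_*$ preserves $[\cdot,\cdot]_\pi$, the wedge product and $d$.
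\end{corollary}

\begin{proof}
The generators $\pi^\sharp\talpha_X$ and $\pi^\sharp\alpha_X$ are $C^1$-close, and hence so are the actions.
\end{proof}

Finally we show that $C^1$ cannot be replaced by $C^0$ in Theorem \ref{thm:B}.

\begin{example}\label{ex:C0}
On $M=S^2\times\R/\Z$, let $h\in[0,1]$ be the height and $\theta\in\R/\Z$ the angle on the sphere, and let $z$ be the last coordinate. For a smooth function $q:\R/\Z\to(-\frac12,0]$, consider the Poisson structure
\[
\pi=\partial_z\wedge\partial_\theta-q'(z)\,\partial_h\wedge\partial_\theta .
\]
Its two-dimensional leaves are the components of the regular parts of the level sets of $c=h+q(z)$, with area element $|dz\wedge d\theta|$. The closed form $dz$ generates the rotation action $\rho$.

Let $q$ vanish outside disjoint intervals $I_n$ that tend to $0$ from alternating sides. On $I_n$ let it be a rescaled copy of a fixed asymmetric double well, with rapidly decreasing depth. Precisely, $q$ is negative in the interior of $I_n$, and its critical points there are two minima and a local maximum $z_n$. The two other solutions in $I_n$ of $q(z)=q(z_n)$ lie at different distances from $z_n$. The level $c=q(z_n)$ then contains two leaves $D_n^\pm$ over $I_n$, which are open discs of different areas.

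Fix $q(z_n)<c_1<c_2<0$. The part of $\{c\le c_2\}$ over $I_n$ is a ball $\mathcal B_n$, whose diameter tends to zero. Identify its shell $\{c_1\le c\le c_2\}$ with $S^2\times[c_1,c_2]$, keeping $\theta$ and rescaling $z$ affinely on each leaf. Then $z=z_0(c)+z_1(c)\langle e_3,\cdot\rangle$ on the shell. Replace $e_3$ by a unit vector $v(c)$ that turns from $e_3$ near $c_2$ to $-e_3$ near $c_1$, and interpolate in the same way from $z_0$ to $-z_0$. Extend the resulting function by $-z$ inside the shell and by $z$ outside. Its differential is a closed one-form that generates a circle action $\rho_n$. This action equals $\rho$ outside $\mathcal B_n$, so $\rho_n\to\rho$ in $C^0$. It rotates $D_n^\pm$, the only disc leaves in $\mathcal B_n$, in the opposite sense to $\rho$.

Every disc leaf of $M$ has in its closure a point where $h\in\{0,1\}$ and $z$ is a critical point of $q$ interior to some $I_k$. Each $I_k$ gives finitely many disc leaves. In the $z$-direction they stop at the nearest deeper wells, or earlier, so their areas tend to zero as $k\to\infty$. Hence finitely many disc leaves have the area of $D_n^+$. The number of those that are rotated positively is invariant under Poisson conjugation, and it differs by one for $\rho$ and $\rho_n$. So these actions are not conjugate by any Poisson diffeomorphism.
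\end{example}

\end{document}
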